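\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Exact Conditions for Consensus in Linear Multi-Agent Systems
With Switching Topology and Time-Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which linear agents reach consensus over
every jointly connected switching topology. The agents may have any
order, a linear dynamic controller, an input delay and any number of
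communication channels. Only a bound $d$ on the weighted in-degrees is
known. Let $g$ be the impulse response of one agent that follows a
single neighbor with weight $d$. We prove that consensus is reached in
all such networks, of every size, if and only if the $1$-radius of $g$,
an averaged joint spectral radius, is at most one. When this condition
fails, the agents diverge even on a network that is complete at every
instant. We deduce that every persistent mode of the agents needs a
channel of its own, and we describe all protocols that use the least
number of channels. In particular, no linear controller driven by a
single relative signal works for double integrators or oscillators.
With one channel, the condition says that a step response is monotone,
and it then also guarantees consensus for nonidentical agents with
asynchronous updates and time-varying delays. For undirected networks
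with one channel, the circle criterion is shown to be exact. The proofs
combine scrambling matrices with extremal norms.
\end{abstract}

\section{Introduction}

Vehicle formations, sensor networks and distributed computations all
require a group of agents to agree on some quantity by exchanging data
with their neighbors. Links fail and reappear, and the designer rarely
knows how many agents there will be. A useful protocol must therefore
work for a whole class of networks at once.

For single integrators this problem is well understood. Jadbabaie et
al.\ \cite{JLM}, Olfati-Saber and Murray \cite{OSM}, Moreau
\cite{Moreau} and Ren and Beard \cite{RB} developed the theory of
averaging over switching graphs. Xiao and Wang \cite{XW} proved that
consensus survives asynchronous updates and bounded time-varying
communication delays, provided that the union of the graphs over every
interval of some fixed length has a spanning tree. Weaker connectivity
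conditions were found by Proskurnikov and Calafiore \cite{PC}. In these
theorems the protocol is not tuned to the number of agents, to the
length of the intervals or to the strength of the weakest link.

The proofs use the fact that each agent moves toward the convex hull of
the others. This fact is lost in each of the following situations:
\begin{enumerate}
\item the agent's own state enters with a delay, as in the delayed
protocol of \cite{OSM}, whose stability under switching was singled out
as a difficulty in \cite{XW};
\item the agent has inertia, oscillatory modes or a dynamic controller;
\item only some of the agent's variables are transmitted.
\end{enumerate}
It is natural to ask exactly which agents and protocols keep the
guarantee that integrators enjoy.

The closest earlier results are as follows. Scardovi and Sepulchre
\cite{SS} obtained the guarantee for linear agents without exponentially
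unstable modes, by letting them exchange a vector of the same dimension
as their state. Wieland et al.\ \cite{WSA} exchange the state of a
common internal model, and Hansson and Tegling \cite{HT} use cascades of
first-order protocols. For neutrally stable agents, partial-state
coupling is enough when the topology is fixed \cite{Tuna} or undirected
\cite{SH}. For undirected switching networks, Proskurnikov gave
frequency-domain conditions of circle type \cite{P1} and conditions for
delayed couplings \cite{P2}. For directed networks there are sufficient
conditions for particular agents, such as strongly damped second-order
agents \cite{QGZ} and all-to-all coupled integrators with small reaction
and transmission delays \cite{CHP}. In the negative direction, switching
can destabilize a particular second-order protocol \cite{CJD}, and
high-order protocols can lose stability as a fixed network grows
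\cite{TBS}. To our knowledge, no necessary and sufficient condition is
known for general linear agents under directed switching. Nor is it
known whether the large messages of \cite{SS,WSA} are needed.

This paper settles both questions. The main result, Theorem
\ref{th:main}, says that the guarantee holds if and only if one number,
computed from a single agent, is at most one. Theorem \ref{th:structure}
then shows that the number of transmitted signals must be at least the
number of persistent modes, and it lists all protocols that attain this
bound. Theorem \ref{th:one} extends the convergence theorem of \cite{XW}
to the largest possible class of single-channel linear agents. Theorem
\ref{th:undirected} gives the exact condition for undirected
single-channel networks.

We use several ideas from elsewhere. Scrambling matrices are due to
Hajnal \cite{Hajnal} and are the main tool of \cite{XW}. The $1$-radius
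and its extremal norms come from the theory of the joint spectral radius
\cite{Protasov,OM}. Our counterexamples are related in spirit to proofs
that small-gain conditions are necessary against time-varying
perturbations \cite{DO,KP}, although here the perturbation must be a
memoryless stochastic matrix. The two single-channel conditions are the
usual conditions for string stability of a platoon \cite{Herman,SwH}.

The paper is organized as follows. Section 2 collects notation, and
Section 3 formulates the problem. The results are stated in Section 4
and proved in Section 5. Section 6 contains examples, Section 7
concludes, and the Appendix records two known lemmas.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced
matrix norm and $\ii$ for the imaginary unit. A function \emph{decays
exponentially} if it is $O(e^{-\gamma t})$ for some $\gamma>0$.

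A \emph{spanning tree} of a directed graph is a subgraph in which one
vertex, the \emph{root}, reaches every other vertex along a unique path.
A nonempty vertex set that does not contain the root is entered by some
edge of the tree. A nonnegative square matrix $\Psi$ is
\emph{stochastic} if its rows sum to one. The \emph{overlap} of two of
its rows is
\[
\mu_{ij}(\Psi)=\sum_l\min\{\Psi_{il},\Psi_{jl}\},
\]
and $\Psi$ is \emph{scrambling} if all overlaps are positive.

A \emph{kernel} is a right-continuous, exponentially decaying function
$g$ on $[0,\infty)$ whose values are real or complex $m\times m$
matrices. For $s=(s_1,\dots,s_k)\in[0,\infty)^k$, let
\[
\Pi(s)=g(s_1)g(s_2)\cdots g(s_k),\qquad \bar s=s_1+\dots+s_k,\qquad
I_k=\int_{[0,\infty)^k}\|\Pi(s)\|\,ds .
\]
Since $I_{k+l}\le I_kI_l$, the limit
\begin{equation}\label{eq:radius}
\varrho(g)=\lim_{k\to\infty}I_k^{1/k}=\inf_{k\ge1}I_k^{1/k}
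\end{equation}
exists. It is called the \emph{$1$-radius} of $g$, and it does not
depend on the norm or the basis. If $m=1$, then
$\varrho(g)=\int_0^\infty|g|$. If $g$ has nonnegative entries, then
$\varrho(g)$ is the spectral radius of $\int_0^\infty g$.

A kernel is \emph{irreducible} (over $\R$ or $\C$) if the matrices
$g(t)$ have no common invariant subspace other than zero and the whole
space. In a suitable constant basis, every kernel is block upper
triangular with irreducible diagonal blocks. The $1$-radius of each
diagonal block is at most $\varrho(g)$.

\section{Problem Formulation}

\subsection{The Model}

The system consists of $n\ge2$ agents with dynamics
\begin{equation}\label{eq:agent}
\dot\xi_i(t)=A\xi_i(t)+Bu_i(t-\tau),\qquad x_i(t)=C\xi_i(t),
\end{equation}
where $A,B,C$ are real matrices, $\tau\ge0$, and $x_i,u_i\in\R^m$. The
vector $x_i$ is what agent $i$ transmits, and $m$ is the \emph{number of
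channels}. The agents are coupled by
\begin{equation}\label{eq:protocol}
u_i(t)=\sum_{j\ne i}a_{ij}(t)\bigl(x_j(t)-x_i(t)\bigr).
\end{equation}
Initial states are continuous functions on $[-\tau,0]$. The system
\emph{solves a consensus problem} if $\xi_i(t)-\xi_j(t)\to0$ for all
$i,j$ and all initial states.

\begin{remark}\rm
The state $\xi_i$ contains the states of both the plant and its
controller, and all gains are absorbed into $A,B,C$. The model thus
covers static feedback, observer-based protocols and protocols that
exchange controller states. For $A=0$ and $B=C=1$ it is the delayed
protocol of \cite{OSM}, up to a time shift of the weights.
\end{remark}

Fix $d>0$. The \emph{local loop} is one agent that follows a signal $w$
with weight $d$:
\begin{equation}\label{eq:local}
\dot\xi(t)=A\xi(t)+dB\bigl(w(t-\tau)-C\xi(t-\tau)\bigr),\qquad x=C\xi .
\end{equation}
We make the following assumption throughout.

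\medskip
(A1) The local loop with $w=0$ is exponentially stable.
\medskip

\noindent Without (A1), even one follower with weight $d$ fails to reach
a leader at rest. Let $g$ be the impulse response of \eqref{eq:local}
from $w$ to $x$. Its Laplace transform is
\[
G(\lambda)=dP(\lambda)\bigl(I+dP(\lambda)\bigr)^{-1},\qquad
P(\lambda)=e^{-\tau\lambda}C(\lambda I-A)^{-1}B .
\]
By (A1), $g$ is a kernel. Let $\ell=\tau$ if $\tau>0$ and $\ell=1$
otherwise. The method of steps shows that $g$ is analytic on each
interval $(a\ell,(a+1)\ell)$, $a=0,1,\dots$. A product of $k$ such
intervals is called a \emph{cell} of $[0,\infty)^k$.

\subsection{Communication Topology}

The weights $a_{ij}\ge0$ are measurable functions on $\R$; their values
before time $-\tau$ do not affect the solutions. We assume the
following.

\medskip
(A2) There is $d'<d$ such that $\sum_{j\ne i}a_{ij}(t)\le d'$ for all
$i$ and $t$.

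\medskip
(A3) There are $T,\varepsilon>0$ such that, for every interval $J$ of
length $T$, the graph with an edge from $j$ to $i$ whenever
$\int_Ja_{ij}\ge\varepsilon$ has a spanning tree.
\medskip

\noindent Since $a_{ij}\le d$, every edge of that graph satisfies
\begin{equation}\label{eq:active}
a_{ij}\ge\varepsilon/(2T)\quad\text{on a subset of $J$ of measure at
least }\varepsilon/(2d).
\end{equation}
The topology is \emph{undirected} if $a_{ij}=a_{ji}$, and
\emph{balanced} if $\sum_ja_{ij}=\sum_ja_{ji}$ for all $i$. It is
\emph{uniformly complete} if $\inf_ta_{ij}(t)>0$ for all $i\ne j$, which
is much stronger than (A3).

\begin{definition}[Universal agents]\rm
The agent \eqref{eq:agent} is \emph{universal} (at degree $d$) if system
\eqref{eq:agent}, \eqref{eq:protocol} solves a consensus problem for
every $n$ and every topology that satisfies (A2) and (A3).
\end{definition}

Let $W_{ij}(t)=a_{ij}(t)/d$ for $j\ne i$, and choose $W_{ii}(t)$ so that
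$W(t)$ is stochastic. By (A2), $W_{ii}\ge1-d'/d$.

\begin{proposition}\label{prop:loop}
Let $w_i=x_i+u_i/d$. Then $\xi_i$ solves the local loop with input
$w_i$, and for $t\ge0$
\begin{equation}\label{eq:loop}
x_i(t)=e_i(t)+\int_0^tg(s)w_i(t-s)\,ds,\qquad
w_i(t)=\sum_jW_{ij}(t)x_j(t),
\end{equation}
where $e_i$ decays exponentially, at a rate that depends only on the
local loop.
\end{proposition}

\noindent Proof: Substitute $u_i=d(w_i-x_i)$ in \eqref{eq:agent} and use
the variation of constants formula \cite{HL} together with (A1). \qed

\section{Convergence Results}

We begin with one channel, where the conditions are elementary to state,
and then turn to the general case. All proofs are postponed to
Section~5.

\subsection{The Case of One Channel}

\begin{definition}[Monotone agents]\rm
An agent with $m=1$ is \emph{monotone} (at degree $d$) if (A1) holds,
$g\ge0$ and $\int_0^\infty g=1$. That is, the step response of its local
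loop rises monotonically from $0$ to $1$.
\end{definition}

For one channel we also consider nonidentical agents
$(A_i,B_i,C_i,\tau_i)$ with measurable communication delays
$\tau_{ij}(t)\in[0,\tau_d]$:
\begin{equation}\label{eq:delayed}
u_i(t)=\sum_{j\ne i}a_{ij}(t)\bigl(x_j(t-\tau_{ij}(t))-x_i(t)\bigr).
\end{equation}
The initial states are then given on $[-\max_i\tau_i-\tau_d,0]$.
Protocol \eqref{eq:delayed} includes asynchronous updates, because a
value that is received at an update time and then held is a value with a
time-varying delay.

\begin{theorem}\label{th:one}
Let $m=1$.

(a) If $A$ is not Hurwitz, the agent is universal if and only if it is
monotone.

(b) Suppose that each agent $i$ is monotone at some degree $d_i$, that
$\sum_ja_{ij}(t)\le d_i$, and that (A3) holds. Then, for every $\tau_d$,
all outputs $x_i(t)$ under protocol \eqref{eq:delayed} converge to a
common constant.
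\end{theorem}

The convergence theorem of \cite{XW} is the case $P(\lambda)=1/\lambda$,
$d_i=1$, $g(t)=e^{-t}$ of part (b). The case of a Hurwitz matrix $A$, in
which uncoupled agents already agree, is covered by Theorem
\ref{th:main}.

For undirected topologies a weaker condition is the right one. Let
$\|G\|_\infty=\sup_{\omega\in\R}|G(\ii\omega)|$. The inequality
$\|G\|_\infty\le1$ is the circle criterion
$\re P(\ii\omega)\ge-1/(2d)$, required away from the poles of $P$.

\begin{theorem}\label{th:undirected}
Let $m=1$, and let $(A,B,C)$ be controllable and observable.

(a) If $\|G\|_\infty\le1$, system \eqref{eq:agent}, \eqref{eq:protocol}
solves a consensus problem for every balanced topology that satisfies
(A2) and (A3).

(b) If $n\ge3$ and $\|G\|_\infty\cos(\pi/n)>1$, there is an undirected,
periodic, uniformly complete topology on $n$ agents that satisfies (A2)
and has a solution with exponentially growing disagreement.
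\end{theorem}

Part (a) is a passivity argument of the kind used in \cite{P1}. The new
part is (b), which shows that the criterion is also necessary for
consensus in networks of every size.

\subsection{The General Case}

The following theorem is the main result of this paper.

\begin{theorem}\label{th:main}
The agent \eqref{eq:agent} is universal if and only if
$\varrho(g)\le1$. More precisely:

(a) If $\varrho(g)\le1$, then all differences $\xi_i-\xi_j$ decay
exponentially, for every $n$ and every topology that satisfies (A2) and
(A3).

(b) If $\varrho(g)>1$, then for some $n$ there is a periodic, uniformly
complete topology that satisfies (A2) and has a solution with
exponentially growing disagreement.
\end{theorem}

\begin{remark}\rm
The topologies in Theorems \ref{th:undirected}(b) and \ref{th:main}(b)
can be taken piecewise constant, and hence with finitely many graphs and
a dwell time. Indeed, the differences $\xi_i-\xi_1$ satisfy a periodic
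linear delay equation, and our constructions give it a Floquet
multiplier larger than one. Its monodromy operator over a period of
length at least $\tau$ is compact and depends continuously, in norm, on
the weights in $L^1$. The unstable multiplier therefore persists when
the weights are replaced by their averages over short intervals.
\end{remark}

Let $\nu$ be the number of eigenvalues of $A$ in the closed right
half-plane, counted with algebraic multiplicity. We call them the
\emph{persistent modes}, since they generate the motion that remains
after the agents agree.

\begin{theorem}\label{th:structure}
(a) If the agent is universal, then $A$ has no eigenvalue with positive
real part, and $\nu\le m$.

(b) The agent is universal with $\nu=m$ if and only if, in some constant
basis of $\C^m$, the kernel $g(t)$ is upper triangular with diagonal
entries
\[
e^{\ii\omega_1t}f_1(t),\ \dots,\ e^{\ii\omega_mt}f_m(t),
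\]
where the $\omega_k$ are real and the $f_k$ are probability densities.
\end{theorem}

\begin{remark}\rm
By part (a), agents that are to agree on a motion with $\nu$ persistent
modes must exchange at least $\nu$ signals, whatever the order of their
controllers. The bound is attained by exchanging the state of an
internal model, as in \cite{SS,WSA}; see Example \ref{ex:optimal}. Part
(b) says that every protocol attaining it is a cascade of scalar
averaging processes, each in its own rotating frame. These statements
concern linear time-invariant protocols that use only the degree bound.
They do not exclude gains tuned to given values of $n$, $T$ and
$\varepsilon$.
\end{remark}

\section{Technical Proof}

We prove Theorems \ref{th:main} and \ref{th:structure} first, and then
Theorems \ref{th:one} and \ref{th:undirected}.

\subsection{Proof of Theorem \ref{th:main}(a)}

Iterating \eqref{eq:loop} attaches to each sequence of times $s$ the
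matrix $\Pi(s)$, which is the same for all agents, and the stochastic
matrix
\[
\Psi(t,s)=W(t-s_1)\,W(t-s_1-s_2)\cdots W(t-\bar s).
\]
The condition $\varrho(g)\le1$ prevents the first factor from expanding
on average. We first show that the second factor often contracts.

\begin{lemma}\label{lem:overlap}
Under (A2) and (A3) there are $k\ge1$ and $\alpha,\beta>0$ with the
following property. For all $t\in\R$, all $i,j$ and every cell
$Q\subset[0,\infty)^k$, the set
$\{s\in Q:\mu_{ij}(\Psi(t,s))\ge\alpha\}$ has measure at least $\beta$.
\end{lemma}

\noindent Proof: Fix an integer $r\ge2$ with $r\ell>T$. Let $k=(n-1)r$
and $\eta=\min\{1-d'/d,\ \varepsilon/(2Td)\}$. Draw $s$ uniformly from
$Q$, and let $t_l=t-s_1-\dots-s_l$. Let $S_l$ be the set of columns in
which row $i$ of $W(t_1)\cdots W(t_l)$ is at least $\eta^l$. Define
$S_l'$ in the same way from row $j$, so that $S_0=\{i\}$ and
$S_0'=\{j\}$. The diagonal of $W$ is at least $\eta$, so both sets
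increase with $l$. Moreover, if $a\in S_l$ and
$W_{ab}(t_{l+1})\ge\eta$, then $b\in S_{l+1}$.

Let $l<k$ be a multiple of $r$. Condition on $s_1,\dots,s_l$, and
suppose that $S_l$ and $S_l'$ are disjoint. The conditional law of
$t_{l+r}$ is a translate of the law of a sum of $r$ independent uniform
variables on $(0,\ell)$. Its density is continuous and positive inside
an interval of length $r\ell$. Hence it is at least $c_0$ on some
interval $J$ of length $T$, where $c_0>0$ depends only on $r,\ell,T$.

Take the spanning tree that (A3) gives for $J$. One of the two sets, say
$S_l$, does not contain the root, so the tree has an edge from some
$b\notin S_l$ to some $a\in S_l$. By \eqref{eq:active}, we have
$W_{ab}(t_{l+r})\ge\eta$ with conditional probability at least
$c_1=c_0\varepsilon/(2d)$. In that event $b\in S_{l+r}$, and the sum of
the sizes of the two sets has grown.

This sum starts at $2$ and is at most $n$ while the sets are disjoint.
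Thus $S_k$ and $S_k'$ intersect with probability at least $c_1^{n-1}$.
Take $\alpha=\eta^k$ and $\beta=c_1^{n-1}\ell^k$. \qed

\begin{lemma}\label{lem:block}
Let $g$ be a real irreducible kernel that is analytic on the cells of
$[0,\infty)$, with $\varrho(g)\le1$. Assume (A2) and (A3). Suppose that
continuous functions $x_i$ satisfy \eqref{eq:loop}, where all
differences $e_i-e_j$ decay exponentially. Then all differences
$x_i-x_j$ decay exponentially.
\end{lemma}

\noindent Proof: We claim that there are a norm $N$ on row vectors, an
integer $k$ and $c\in(0,1)$ such that
\begin{equation}\label{eq:contract}
\int_{[0,\infty)^k}N(p\Pi(s))\bigl(1-\mu_{ij}(\Psi(t,s))\bigr)\,ds
\le1-c
\end{equation}
for all $t$, all $i,j$ and all $p$ with $N(p)=1$. If $\varrho(g)<1$,
take the Euclidean norm and any $k$ with $I_k<1$.

If $\varrho(g)=1$, take $k,\alpha,\beta$ from Lemma \ref{lem:overlap}
and the norm $N$ from Lemma \ref{lem:extremal}. Then
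$\int N(p\Pi(s))\,ds=N(p)$ for every $p$. Let $N(p_0)=1$. The function
$p_0\Pi(s)$ is analytic on each cell, and it does not vanish identically
on some cell $Q$. It is therefore nonzero almost everywhere on $Q$, and
\[
c(p_0)=\inf\Bigl\{\int_EN(p_0\Pi(s))\,ds:\ E\subset Q
\text{ has measure at least }\beta\Bigr\}>0 .
\]
Replacing $p_0$ by $p$ changes each of these integrals by at most
$N(p-p_0)$. By Lemma \ref{lem:overlap}, the left side of
\eqref{eq:contract} is thus at most $1-\alpha c(p_0)/2$ whenever
$N(p)=1$ and $N(p-p_0)<c(p_0)/2$. The unit sphere of $N$ is compact, so
the claim follows.

Substituting \eqref{eq:loop} into itself gives
\[
x_i(t)=\tilde e_i(t)+\int_{\bar s\le t}\Pi(s)\sum_l\Psi_{il}(t,s)\,
x_l(t-\bar s)\,ds,
\]
where $s\in[0,\infty)^k$. Since $W$ is stochastic and $g$ decays
exponentially, the differences $\tilde e_i-\tilde e_j$ decay
exponentially. Let $D(t)$ be the maximum of $|p(x_i(t)-x_j(t))|$ over
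all $i,j$ and $N(p)=1$. By Lemma \ref{lem:hajnal}, for $N(p)=1$,
\[
|p(x_i(t)-x_j(t))|\le Me^{-\gamma t}+\int_{\bar s\le t}
N(p\Pi(s))\bigl(1-\mu_{ij}(\Psi(t,s))\bigr)D(t-\bar s)\,ds
\]
with constants $M,\gamma>0$. Decrease $\gamma$ until
$\int N(p\Pi(s))(e^{\gamma\bar s}-1)\,ds\le c/2$ for all such $p$. Then
\eqref{eq:contract} gives
\[
e^{\gamma t}D(t)\le M+(1-c/2)\max_{0\le r\le t}e^{\gamma r}D(r).
\]
Hence $D(t)\le(2M/c)e^{-\gamma t}$. \qed

Now let $g$ be the kernel of the agent, with $\varrho(g)\le1$. Put it in
block upper triangular form over $\R$, and split $x_i$ and $w_i$
accordingly. Lemma \ref{lem:block} applies to the last block. Suppose
that the differences $x_i-x_j$, and hence $w_i-w_j$, decay exponentially
in all blocks below a given one. The contribution of those blocks to
\eqref{eq:loop} can then be absorbed into $e_i$, and Lemma
\ref{lem:block} applies to the given block. By induction, $w_i-w_j$
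decays exponentially. Finally, $\xi_i-\xi_j$ solves the stable local
loop with input $w_i-w_j$, so it decays exponentially. \qed

\subsection{Proof of Theorem \ref{th:main}(b)}

We construct an exact solution in which the agents take turns at pushing
their convex hull outward.

Let $\varrho=\varrho(g)>1$, and take the seminorm $N$ on real row
vectors from Lemma \ref{lem:extremal}. The set
\[
K=\{y\in\R^m:\ py\le N(p)\text{ for all }p\}
\]
is compact, convex and symmetric, and $\max_{y\in K}py=N(p)$. Its span
$V\ne\{0\}$ is the annihilator of the null space of $N$. Hence
$g(t)V\subset V$, and $K$ is a neighborhood of zero in $V$. Let $\Sigma$
be the compact set of $p$ with $p^T\in V$ and $N(p)=1$.

Fix $\theta\in(1,\varrho)$. Choose $\Theta$ large and $\gamma>0$ small
so that
\[
\int_0^\Theta e^{-\gamma s}N(pg(s))\,ds-\int_\Theta^\infty N(pg(s))\,ds
>\theta\qquad\text{for all }p\in\Sigma .
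\]
For $p\in\Sigma$, choose a measurable $\Theta$-periodic function
$\sigma_p:\R\to K$ such that $pg(s)\sigma_p(-s)=N(pg(s))$ for
$0\le s<\Theta$. Put
\begin{equation}\label{eq:phi}
\phi_p(t)=\int_0^\infty e^{-\gamma s}g(s)\sigma_p(t-s)\,ds .
\end{equation}
This function is continuous and $\Theta$-periodic, it takes values in
$V$, and $p\phi_p(0)>\theta$. Thus, for every $t_0$, we have
$p'\phi_p(t-t_0)>\theta$ for all $(p',t)$ near $(p,t_0)$.

The set $\Sigma\times(\R/\Theta\mathbb Z)$ is compact. So there are
finitely many pairs $(\sigma_i,\phi_i)$, $i=1,\dots,n$, each a time
shift of some $(\sigma_p,\phi_p)$, such that $\max_ip\phi_i(t)>\theta$
for all $p\in\Sigma$ and all $t$. By the separation theorem in $V$,
\begin{equation}\label{eq:hull}
\theta K\subset\operatorname{conv}\{\phi_1(t),\dots,\phi_n(t)\}
\qquad\text{for all }t .
\end{equation}

Let $\bar\phi=\frac1n\sum_i\phi_i$, which is bounded in $V$. For small
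$\eta>0$, the vector $(\sigma_i(t)-\eta\bar\phi(t))/(1-\eta)$ lies in
$\theta K$ for all $i$ and $t$. Write it as a convex combination of the
$\phi_j(t)$, choosing the coefficient vector of least norm. We obtain a
measurable periodic stochastic matrix $W(t)$ with
\[
\sigma_i(t)=\sum_jW_{ij}(t)\phi_j(t),\qquad W_{ij}(t)\ge\eta/n
\quad\text{for all }i,j .
\]
The weights $a_{ij}=dW_{ij}$, $j\ne i$, are uniformly complete, and they
satisfy (A2) with $d'=d(1-\eta/n)$.

Let $\xi_i$ be the response of the local loop, started at $t=-\infty$,
to the input $w_i(t)=e^{\gamma t}\sigma_i(t)$. By \eqref{eq:phi}, its
output is $x_i(t)=e^{\gamma t}\phi_i(t)$. Therefore
$d(w_i-x_i)=\sum_{j\ne i}a_{ij}(x_j-x_i)$, and the $\xi_i$ solve
\eqref{eq:agent}, \eqref{eq:protocol}. By \eqref{eq:hull}, the convex
hull of the outputs contains $e^{\gamma t}\theta K$. \qed

\subsection{Proof of Theorem \ref{th:structure}}

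\begin{lemma}\label{lem:simple}
Let $g$ be a kernel that is irreducible over $\C$, with
$\varrho(g)\le1$, and let $G$ be its Laplace transform. Then
$\det(I-G(\lambda))$ has at most one zero in $\re\lambda\ge0$. Such a
zero is simple and lies on the imaginary axis. If $g$ is scalar and
$\ii\omega$ is the zero, then $e^{-\ii\omega t}g(t)$ is a probability
density.
\end{lemma}

\noindent Proof: Let $G(\lambda_0)v=v$ with $\re\lambda_0\ge0$ and
$v\ne0$. Then $I_k\ge1$ for all $k$, so $\varrho(g)=1$. Lemma
\ref{lem:extremal} gives a norm $N$ on column vectors with
$\int N(\Pi(s)y)\,ds=N(y)$ for every $y$ and every $k$. Normalize
$N(v)=1$. From $1\le\int e^{-t\re\lambda_0}N(g(t)v)\,dt$ we get
$\re\lambda_0=0$. Put
\[
\tilde g(t)=e^{-\lambda_0t}g(t),\qquad
\tilde\Pi(s)=e^{-\lambda_0\bar s}\Pi(s),\qquad
\tilde G=G(\lambda_0).
\]
Below, products $\tilde\Pi$ range over all lengths $k\ge0$.

\emph{Step 1: positivity.} Take a row vector $p_0$ with $p_0v=1$ and
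$|p_0y|\le N(y)$ for all $y$. Since $N(\tilde Gy)\le N(y)$, every
$p_0\tilde G^k$ has the same two properties. So does a limit point $p$
of their Ces\`aro means, and in addition $p\tilde G=p$. For every $k$,
\[
1=p\tilde G^kv=\int p\tilde\Pi(s)v\,ds,\qquad
|p\tilde\Pi(s)v|\le N(\Pi(s)v),\qquad \int N(\Pi(s)v)\,ds=1 .
\]
Hence $p\tilde\Pi(s)v$ is real and nonnegative for almost all $s$, and
for all $s$ by right-continuity. This proves the last statement of the
lemma.

\emph{Step 2: there is no other zero.} Let $E$ be the real span of all
vectors $\tilde\Pi(s)v$. The complex subspaces $E+\ii E$ and
$E\cap\ii E$ are invariant under $g$. The first contains $v$. The second
is annihilated by $p$, because $p$ is real on $E$. By irreducibility,
the whole space is the direct sum $E\oplus\ii E$. In a basis of $E$ all
matrices $\tilde g(t)$ are real, so $e^{-\lambda_0\bar s}\tr\Pi(s)$ is
real for all $s$.

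If $\lambda_1\ne\lambda_0$ were another zero, then
$e^{-\lambda_1\bar s}\tr\Pi(s)$ would be real as well. For $k\ge1$, the
number $e^{(\lambda_1-\lambda_0)\bar s}$ is nonreal for almost all $s$,
so $\tr\Pi(s)=0$ almost everywhere. Integrating gives
$\tr\tilde G^k=0$ for all $k\ge1$. Then $\tilde G$ is nilpotent, which
contradicts $\tilde Gv=v$.

\emph{Step 3: the zero is simple.} Let $\mathcal C\subset E$ be the
closed convex cone generated by the vectors $\tilde\Pi(s)v$. It is
invariant under $\tilde g$, and $p\ge0$ on it. The complex span of
$\mathcal C\cap(-\mathcal C)$ is invariant and annihilated by $p$, so it
is zero. Thus $\mathcal C$ contains no line.

Suppose that $y\ne0$ lies on the boundary of $\mathcal C$ in $E$ and
that $\tilde Gy=y$. Take a nonzero real functional $q$ on $E$ with
$q\ge0$ on $\mathcal C$ and $qy=0$. Then
$0=q\tilde G^ky=\int q\tilde\Pi(s)y\,ds$, so $q$ annihilates all vectors
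$\tilde\Pi(s)y$. By irreducibility these vectors span the whole space
over $\C$, and hence they span $E$ over $\R$. This is a contradiction.

If $\tilde G$ had a fixed vector $v'\in E$ independent of $v$, the line
$v+\R v'$ would meet the boundary of $\mathcal C$ at such a point $y$.
Since $\tilde G$ is real in a basis of $E$, its fixed space is therefore
$\C v$. The adjugate of $I-\tilde G$ is then a nonzero multiple of $vp$.
So the derivative of $\det(I-G)$ at $\lambda_0$ is a nonzero multiple of
\[
pG'(\lambda_0)v=-\int_0^\infty t\,p\tilde g(t)v\,dt<0 .
\]
\qed

We now prove the theorem. Since $I-G=(I+dP)^{-1}$,
\[
\det(I-G(\lambda))=
\frac{\det(\lambda I-A)}{\det(\lambda I-A+de^{-\tau\lambda}BC)} .
\]
By (A1), the denominator does not vanish for $\re\lambda\ge0$. The
persistent modes are thus exactly the zeros of $\det(I-G)$ in that
half-plane, with multiplicities.

If the agent is universal, then $\varrho(g)\le1$ by Theorem
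\ref{th:main}. Put $g$ in block triangular form over $\C$. The
determinant is the product of the determinants of the blocks. By Lemma
\ref{lem:simple}, each block contributes at most one zero, which lies on
the imaginary axis. There are at most $m$ blocks, and (a) follows. If
$\nu=m$, all blocks are scalar and each contributes a zero, so $g$ has
the form in (b).

Conversely, let $g$ have that form, and let $\delta>0$. Rescaling the
basis vectors makes the total $L^1$ norm of the off-diagonal entries
smaller than $\delta$. Then
$\int|g(t)y|_1\,dt\le(1+\delta)|y|_1$ in the $\ell^1$ norm, whence
$\varrho(g)\le1+\delta$. So $\varrho(g)\le1$, and the agent is
universal. The $k$th diagonal entry of $I-G$ vanishes at $\ii\omega_k$,
so $\nu\ge m$, and $\nu=m$ by (a). \qed

\subsection{Proof of Theorem \ref{th:one}}

Part (a) follows from Theorem \ref{th:structure} with $m=1$, because
$e^{\ii\omega t}f(t)$ can be real for a probability density $f$ only if
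$\omega=0$.

For part (b), let $g_i$ be the kernel of agent $i$ at degree $d_i$. Put
$w_i=x_i+u_i/d_i$ for $t\ge0$ and $w_i=0$ for $t<0$. As in Proposition
\ref{prop:loop},
\begin{equation}\label{eq:het}
x_i(t)=e_i(t)+\int_0^\infty g_i(s)w_i(t-s)\,ds,\qquad t\ge0 .
\end{equation}
For $t\ge0$, the value $w_i(t)$ is a convex combination of $x_i(t)$ and
the values $x_j(t-\tau_{ij}(t))$, the latter with weights
$a_{ij}(t)/d_i$.

We need the fact that
\begin{equation}\label{eq:positive}
g_i=0\ \text{ on }[0,\tau_i),\qquad
g_i>0\ \text{ almost everywhere on }(\tau_i,\infty).
\end{equation}
Drop the index $i$. If $\tau=0$, then $g$ is analytic and nonzero, and
the fact is clear. If $\tau>0$, then on $(k\tau,(k+1)\tau)$
\[
g(t)=\sum_{l=1}^k(-1)^{l-1}d^{\,l}h^{*l}(t-l\tau),
\]
where $h^{*l}$ is the $l$-fold convolution of $h(t)=Ce^{At}B$. Since
$G(0)=1$ and $G'(0)\ne0$, the function $P$ has a simple pole at zero.
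Hence $h^{*l}$ is a polynomial of degree exactly $l-1$ plus terms with
nonzero exponents. The term of degree $k-1$ cannot cancel, so $g$ is a
nonzero analytic function on each of these intervals. This proves
\eqref{eq:positive}.

Fix $\gamma>0$ smaller than the decay rates of all $g_i$ and $e_i$.
Since $\int g_i(s)e^{\gamma s}ds>1$, there are $L,\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\int_0^\infty g_i(s)e^{\gamma s}\,ds
-3\int_L^\infty g_i(s)e^{\gamma s}\,ds\ge1+\kappa
\qquad\text{for all }i .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $t_0\ge0$, $b\in\R$ and $c>0$. Suppose that for all $i$
\begin{enumerate}
\item[(i)] $x_i>b+2c$ on $[t_0-\tau_d,t_0+L]$;
\item[(ii)] $w_i(t_0+t)\ge b-ce^{-\gamma t}$ for $t<0$;
\item[(iii)] $|e_i(t_0+t)|<\kappa ce^{-\gamma t}$ for $t\ge0$.
\end{enumerate}
Then $x_i(t)>b+c$ for all $i$ and all $t\ge t_0$.
\end{lemma}

\noindent Proof: Shift time and subtract $b$, so that $t_0=0$ and $b=0$.
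This preserves \eqref{eq:het}, because $\int g_i=1$. Let
$\varphi(t)=c(1+e^{-\gamma t})$. By (i), all $x_i>\varphi$ on $[0,L]$.
Suppose that $t>L$ is the first time at which $x_i(t)=\varphi(t)$ for
some $i$. As $\varphi$ is decreasing and $\varphi(0)=2c$, we have
$w_i(r)\ge\varphi(r)$ for $0\le r\le t$. By (ii),
$w_i(r)\ge\varphi(r)-3ce^{-\gamma r}$ for $r<0$. Now \eqref{eq:het},
\eqref{eq:kappa} and (iii) give
\[
x_i(t)>-\kappa ce^{-\gamma t}+c+(1+\kappa)ce^{-\gamma t}=\varphi(t),
\]
a contradiction. \qed

Apply the lemma to $x$ and to $-x$, with $t_0=0$, $b=-3c$ and $c$ large.
This shows that all $x_i$ and $w_i$ are bounded. By \eqref{eq:het}, the
$x_i$ are uniformly continuous. Let
\[
M^+=\limsup_{t\to\infty}\max_ix_i(t),\qquad
M^-=\liminf_{t\to\infty}\min_ix_i(t),
\]
and suppose that $M^+>M^-$. For $b=M^-$ and any $c>0$, conditions (ii)
and (iii) hold for all large $t_0$. The conclusion of the lemma is false
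for this $b$, so (i) must fail for all large $t_0$. Therefore
\begin{equation}\label{eq:recur}
\min_i\ \min_{[t_0-\tau_d,\,t_0+L]}x_i\ \longrightarrow\ M^-
\qquad\text{as }t_0\to\infty .
\end{equation}

Choose $t_k\to\infty$ with $\max_ix_i(t_k)\to M^+$. Along a subsequence,
$x_i(t_k+\cdot)$ converges locally uniformly to a function
$\bar x_i:\R\to[M^-,M^+]$. Let $S^\pm$ be the set of $i$ for which
$\bar x_i$ takes the value $M^\pm$. The set $S^+$ is nonempty by the
choice of $t_k$, and $S^-$ is nonempty by \eqref{eq:recur}.

Let $\bar x_i(t^*)=M^+$. The function $w_i$ is bounded, and its upper
limit is at most $M^+$. So \eqref{eq:het} gives
$\int g_i(s)|M^+-w_i(t_k+t^*-s)|\,ds\to0$. By \eqref{eq:positive},
\begin{equation}\label{eq:L1}
w_i(t_k+\cdot)\to M^+\quad\text{in $L^1$ on bounded subintervals of }
(-\infty,t^*-\tau_i).
\end{equation}
Using \eqref{eq:het} again, $\bar x_i=M^+$ on $(-\infty,t^*]$. The same
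argument applies to $M^-$. In particular, $S^+$ and $S^-$ are disjoint.

Take an interval $J$ of length $T$ so far to the left that
\eqref{eq:L1}, or its analogue for $M^-$, holds on $J$ for every
$i\in S^+\cup S^-$. Along a further subsequence, (A3) gives the same
spanning tree for all intervals $t_k+J$. One of the two sets, say $S^+$,
does not contain the root. So the tree has an edge from some
$j\notin S^+$ to some $i\in S^+$. There is $c>0$ with
$\bar x_j\le M^+-c$ on the compact set $J-[0,\tau_d]$. Hence
\[
\liminf_{k\to\infty}\int_J\bigl(M^+-w_i(t_k+t)\bigr)\,dt
\ge\varepsilon c/d_i>0,
\]
which contradicts \eqref{eq:L1}. Thus $M^+=M^-$. \qed

\subsection{Proof of Theorem \ref{th:undirected}}

(a) Keep $\xi_i(0)$ and the input $u_i$ on $[-\tau,\infty)$. By
controllability, we can extend $u_i$ backward, with bounded support, so
that the agent starts from the zero state and passes through $\xi_i(0)$
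at time $0$. With $w_i=x_i+u_i/d$, we then have $x_i=g*w_i$ on the whole
line. Causality and Parseval's identity give
$\int_{-\infty}^t(w_i^2-x_i^2)\ge0$ for all $t$.

For $t\ge0$, let $F=\sum_{i,j}a_{ij}(x_j-x_i)^2$. Balance gives
$\sum_ix_iu_i=-F/2$, and the Cauchy--Schwarz inequality gives
$\sum_iu_i^2\le d'F$. Hence
\[
\sum_i(w_i^2-x_i^2)\le-\frac{d-d'}{d^2}\,F .
\]
It follows that $F$ is integrable and that $u_i\in L^2$. As
$t\to\infty$, we therefore have $x_i(t+r)=Ce^{Ar}\xi_i(t)+o(1)$,
uniformly in $r\in[0,T]$.

By observability, the analytic function $r\mapsto Ce^{Ar}y$ has only
isolated zeros when $y\ne0$. By compactness of the unit sphere, there is
$c>0$ such that $\int_E|Ce^{Ar}y|^2dr\ge c|y|^2$ for every $y$ and every
$E\subset[0,T]$ of measure at least $\varepsilon/(2d)$. In view of
\eqref{eq:active}, each edge $(j,i)$ of the spanning tree for $[t,t+T]$
satisfies
\[
c\,|\xi_j(t)-\xi_i(t)|^2\le\frac{4T}{\varepsilon}\int_t^{t+T}F+o(1).
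\]
The right side tends to zero, and consensus follows.

(b) By continuity, there is $\lambda_0=\gamma+\ii\omega$ with $\gamma>0$,
$\omega\ne0$ and $|G(\lambda_0)|\cos(\pi/n)>1$. Label the agents modulo
$n$, let $\zeta=e^{2\pi\ii/n}$, and put
\[
x_k(t)=\re\bigl(e^{\lambda_0t}\zeta^k\bigr),\qquad
w_k(t)=\re\bigl(G(\lambda_0)^{-1}e^{\lambda_0t}\zeta^k\bigr).
\]
Then $x_k$ is the response of the local loop to $w_k$. The convex hull
of the $n$th roots of unity contains the disc of radius $\cos(\pi/n)$.
Hence there are measurable periodic functions $c_l(t)$, bounded below by
a positive constant, such that
\[
\sum_lc_l(t)=1,\qquad
\sum_lc_l(t)\zeta^{-l}=G(\lambda_0)^{-1}e^{2\ii\omega t}.
\]
The matrix $W_{kj}=c_{k+j}$ is symmetric and stochastic, and
\[
\sum_jW_{kj}x_j=\sum_lc_lx_{l-k}
=\re\Bigl(e^{\bar\lambda_0t}\zeta^k\sum_lc_l\zeta^{-l}\Bigr)=w_k .
\]
With $a_{kj}=dW_{kj}$ for $j\ne k$, we obtain a solution of
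\eqref{eq:agent}, \eqref{eq:protocol} on an undirected, uniformly
complete topology that satisfies (A2). Its output vector has mean zero
and norm $\sqrt{n/2}\,e^{\gamma t}$. \qed

\section{Examples}

In this section, we evaluate the conditions for some standard agents.

\begin{example}[One channel]\label{ex:table}\rm
The table lists the values of $d$ for which consensus is guaranteed in
networks of every size under (A2) and (A3). All parameters are positive.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Agent & $P(\lambda)$ & Directed & Undirected\\
\hline
Delayed integrator & $e^{-\tau\lambda}/\lambda$ & $d\tau\le1/e$ &
$d\tau\le1/2$\\
Damped mass & $1/(\lambda^2+b\lambda)$ & $d\le b^2/4$ & $d\le b^2/2$\\
Double integrator & $(k_0+k_1\lambda)/\lambda^2$ & none & none\\
Harmonic oscillator & $\lambda/(\lambda^2+1)$ & none & all\\
\hline
\end{tabular}
\end{center}
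The first directed entry uses the classical fact that the fundamental
solution of $\dot y(t)=-dy(t-\tau)$ is nonnegative exactly when
$d\tau\le1/e$ \cite{GL}. The second is the condition that the local loop
is not underdamped. The last two follow from $\nu=2>m$. The undirected
entries are read off from $\re P(\ii\omega)$. By Theorem
\ref{th:one}(b), agents from the first two rows that satisfy their
directed bounds can be mixed in one network, with arbitrary bounded
communication delays.
\end{example}

\begin{example}[Divergence on a complete undirected graph]\rm
Take double integrators with $k_0=k_1=d=1$. On every fixed connected
undirected graph they reach consensus, since
$\lambda^2+\mu\lambda+\mu$ is stable for all $\mu>0$. Here
$G(\lambda)=(\lambda+1)/(\lambda^2+\lambda+1)$, so $|G(\ii)|=\sqrt2$ and
$|G(\ii)|\cos(\pi/5)>1$. By Theorem \ref{th:undirected}(b), five such
agents diverge under a periodic undirected topology that is complete at
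every instant.
\end{example}

\begin{example}[The least number of channels]\label{ex:optimal}\rm
Let $A$ be an $m\times m$ matrix with all eigenvalues on the imaginary
axis, and take $C=I$ and $B=e^{A\tau}$. Then $g(t)=e^{At}f(t)$, where
$f$ is the kernel of the delayed integrator in Example \ref{ex:table}.
If $d\tau\le1/e$, then $f$ is a probability density, and the agent is
universal with $\nu=m$. For $\tau=0$ this is the basic protocol of
\cite{SS}.

The factor $e^{A\tau}$ matters. Let $B=I$ instead, and let $\ii\omega$
be an eigenvalue of $A$ with $\omega\tau\notin2\pi\mathbb Z$. In a basis
that triangularizes $A$, the corresponding diagonal entry of $g$
satisfies $\int e^{-\ii\omega t}g_{kk}(t)\,dt=1$. The integrand equals
$de^{-\ii\omega\tau}$ at $t=\tau$, which is not positive. Hence
$\varrho(g)\ge\int|g_{kk}|>1$ whenever (A1) holds. An arbitrarily small
uncompensated delay thus destroys universality for oscillators.
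\end{example}

\section{Conclusion}

We characterized the linear agents that reach consensus over all jointly
connected switching topologies with bounded in-degrees. The condition is
that the $1$-radius of the local loop does not exceed one. It forces one
channel per persistent mode. For one channel and one persistent mode it
reduces to a monotone step response, under which asynchronous updates
and time-varying communication delays do no harm. We have not treated
time-varying delays in an agent's own state or nonlinear and adaptive
protocols. The exact condition for undirected networks with several
channels is also left open.

\appendix
\section{Lemmas}

\begin{lemma}[\cite{Hajnal}]\label{lem:hajnal}
If $\Psi$ is stochastic and $y\in\R^n$, then
\[
\Bigl|\sum_l(\Psi_{il}-\Psi_{jl})y_l\Bigr|
\le\bigl(1-\mu_{ij}(\Psi)\bigr)\max_{a,b}|y_a-y_b| .
\]
\end{lemma}

The next lemma is the version for kernels of Protasov's extremal norm
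theorem \cite{Protasov}. We include its short proof.

\begin{lemma}\label{lem:extremal}
Let $g$ be a real or complex kernel with $\varrho=\varrho(g)>0$. There
is a nonzero seminorm $N$ on row vectors such that
\[
\int_0^\infty N(pg(t))\,dt=\varrho N(p)\qquad\text{for all }p .
\]
Its null space is invariant under every $g(t)$, so $N$ is a norm if $g$
is irreducible. The same holds for column vectors $y$, with $N(g(t)y)$
in place of $N(pg(t))$.
\end{lemma}

\noindent Proof: For $z>\varrho$, define the norm
\[
N_z(p)=|p|+\sum_{k\ge1}z^{-k}\int_{[0,\infty)^k}|p\Pi(s)|\,ds .
\]
It satisfies $\int N_z(pg(t))\,dt=z\,(N_z(p)-|p|)$. Let $M_z$ be the sum
of the values of $N_z$ on the standard basis vectors. By
\eqref{eq:radius},
\[
M_z\ge\sum_{k\ge1}z^{-k}I_k\ge\sum_{k\ge1}(\varrho/z)^k,
\]
so $M_z\to\infty$ as $z\downarrow\varrho$. The norms $N_z/M_z$ are
uniformly Lipschitz. Along a sequence $z\downarrow\varrho$ they converge
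locally uniformly to a nonzero seminorm $N$, which satisfies the stated
identity. If $N(p)=0$, then $N(pg(t))=0$ for almost all $t$, and for all
$t$ by right-continuity. For column vectors, apply the result to $g^T$,
which has the same $1$-radius. \qed

\begin{thebibliography}{99}

\bibitem{JLM} A. Jadbabaie, J. Lin, A. S. Morse, Coordination of groups
of mobile autonomous agents using nearest neighbor rules, IEEE Trans.
Automat. Control 48 (2003) 988--1001.

\bibitem{OSM} R. Olfati-Saber, R. M. Murray, Consensus problems in
networks of agents with switching topology and time-delays, IEEE Trans.
Automat. Control 49 (2004) 1520--1533.

\bibitem{Moreau} L. Moreau, Stability of continuous-time distributed
consensus algorithms, Proc. 43rd IEEE Conf. Decision and Control, 2004.

\bibitem{RB} W. Ren, R. W. Beard, Consensus seeking in multiagent
systems under dynamically changing interaction topologies, IEEE Trans.
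Automat. Control 50 (2005) 655--661.

\bibitem{XW} F. Xiao, L. Wang, Asynchronous consensus in continuous-time
multi-agent systems with switching topology and time-varying delays,
arXiv:math/0611932; IEEE Trans. Automat. Control 53 (2008) 1804--1816.

\bibitem{PC} A. V. Proskurnikov, G. C. Calafiore, Delay robustness of
consensus algorithms: continuous-time theory, IEEE Trans. Automat.
Control 68 (2023) 5301--5316.

\bibitem{SS} L. Scardovi, R. Sepulchre, Synchronization in networks of
identical linear systems, Automatica 45 (2009) 2557--2562.

\bibitem{WSA} P. Wieland, R. Sepulchre, F. Allg\"ower, An internal model
principle is necessary and sufficient for linear output synchronization,
Automatica 47 (2011) 1068--1074.

\bibitem{HT} J. Hansson, E. Tegling, Compositional design for
time-varying and nonlinear coordination, arXiv:2504.07226.

\bibitem{Tuna} S. E. Tuna, Synchronizing linear systems via
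partial-state coupling, Automatica 44 (2008) 2179--2184.

\bibitem{SH} Y. Su, J. Huang, Stability of a class of linear switching
systems with applications to two consensus problems, IEEE Trans.
Automat. Control 57 (2012) 1420--1430.

\bibitem{P1} A. V. Proskurnikov, Consensus in switching networks with
sectorial nonlinear couplings: absolute stability approach, Automatica
49 (2013) 488--495.

\bibitem{P2} A. V. Proskurnikov, Average consensus in networks with
nonlinearly delayed couplings and switching topology, Automatica 49
(2013) 2928--2932.

\bibitem{QGZ} J. Qin, H. Gao, W. X. Zheng, Second-order consensus for
multi-agent systems with switching topology and communication delay,
Systems Control Lett. 60 (2011) 390--397.

\bibitem{CHP} E. Continelli, J. Haskovec, C. Pignotti, Consensus and
flocking with transmission and reaction delays, arXiv:2604.18848.

\bibitem{CJD} R. Cepeda-Gomez, T. Jeinsch, W. Drewelow, The most exigent
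eigenvalue: guaranteeing consensus under an unknown communication
topology and time delays, arXiv:1508.06851.

\bibitem{TBS} E. Tegling, B. Bamieh, H. Sandberg, Scale fragilities in
localized consensus dynamics, Automatica 153 (2023) 111046.

\bibitem{Hajnal} J. Hajnal, Weak ergodicity in non-homogeneous Markov
chains, Proc. Cambridge Philos. Soc. 54 (1958) 233--246.

\bibitem{Protasov} V. Yu. Protasov, Extremal $L_p$-norms of linear
operators and self-similar functions, Linear Algebra Appl. 428 (2008)
2339--2356.

\bibitem{OM} M. Ogura, C. F. Martin, Generalized joint spectral radius
and stability of switching systems, Linear Algebra Appl. 439 (2013)
2222--2239.

\bibitem{DO} M. A. Dahleh, Y. Ohta, A necessary and sufficient condition
for robust BIBO stability, Systems Control Lett. 11 (1988) 271--275.

\bibitem{KP} M. Khammash, J. B. Pearson, Performance robustness of
discrete-time systems with structured uncertainty, IEEE Trans. Automat.
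Control 36 (1991) 398--412.

\bibitem{Herman} R. Herman, E. W. Montroll, R. B. Potts, R. W. Rothery,
Traffic dynamics: analysis of stability in car following, Oper. Res. 7
(1959) 86--106.

\bibitem{SwH} D. Swaroop, J. K. Hedrick, String stability of
interconnected systems, IEEE Trans. Automat. Control 41 (1996) 349--357.

\bibitem{HL} J. K. Hale, S. M. Verduyn Lunel, Introduction to Functional
Differential Equations, Springer, 1993.

\bibitem{GL} I. Gy\H{o}ri, G. Ladas, Oscillation Theory of Delay
Differential Equations, Clarendon Press, 1991.

\end{thebibliography}
\end{document}
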